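\documentclass[11pt,fleqn,leqno]{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\bdc}{\operatorname{\overline{dc}}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\title{Exact and approximate determinantal representations}
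\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial can be a limit of determinants of $N\times N$-matrices of
affine-linear forms without being such a determinant itself. How large a
matrix is then needed to represent it exactly is a basic question of geometric
complexity theory, for which only linear lower bounds were known. We prove a
quadratic one. Over any field and for odd $N\ge 3$, a form introduced by
Landsberg, Manivel and Ressayre is a limit of determinants of size $N$, while
each of its determinantal representations has size at least $(N+1)^2/4$. The
same method gives quadratic lower bounds for writing the Pfaffian as a
determinant, and the determinant as a symmetric determinant. We also show that
the minimal size of a uniform determinantal representation of the bivariate
polynomials of degree $d$ is exactly $2d-1$, even if the entries may depend
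rationally on the coefficients. We end with some open questions.
\end{abstract}

\noindent{\bf Key words.} Determinantal representation, border determinantal
complexity, space of singular matrices, factorial hypersurface, Pfaffian.

\smallskip
\noindent{\bf AMS subject classifications.} 14M12, 68Q17, 13C14, 15A15.

\section{Introduction and results} \label{sec:Intro}

Let $p$ be a polynomial in $x=(x_1,\ldots,x_n)$ over a field $K$. A
{\em determinantal representation} of $p$ of {\em size} $N$ is an identity
\[
p=\det(A_0+x_1A_1+\cdots+x_nA_n), \qquad A_0,\ldots,A_n\in K^{N\times N}.
\]
The least possible size is the {\em determinantal complexity} $\dc(p)$. The
polynomials with $\dc(p)\le N$ do not form a closed set in general. The least
$N$ for which $p$ lies in their closure is the {\em border determinantal
complexity} $\bdc(p)$. Thus $\deg p\le\bdc(p)\le\dc(p)$.

Three subjects are concerned with these numbers. In {\em algebraic geometry}
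one asks when $\dc(p)=\deg p$. This holds for plane curves over $\CC$, and in
general it is governed by the sheaves of rank one on the hypersurface
\cite{Beauville,Dixon}. In {\em scientific computing}, representations are used
to turn polynomial systems into eigenvalue problems \cite{PH}. This led
Boralevi, van Doornmalen, Draisma, Hochstenbach and Plestenjak \cite{BDDHP} to
study {\em uniform} representations, which depend affine-linearly on the
coefficients of $p$, and to relate them to spaces of singular matrices. In
{\em complexity theory}, Valiant's conjecture on the permanent concerns $\dc$
\cite{Valiant}, whereas the programme of Mulmuley and Sohoni replaces it by
$\bdc$ \cite{MS}.

What is lost in this replacement is poorly understood, because the main lower
bounds for $\dc$ hold for $\bdc$ as well. This is true of the quadratic bound
for the permanent \cite{LMR,MR}, of the recent cubic bound \cite{OpenAI}, and of
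the quadratic bound for power sums \cite{KV,SheshadriPower}. It is also reported
to be true of the superpolynomial bounds for the permanent that have just been
announced; see \cite[\S1.1]{Ju}. Yet the two notions do differ, and spaces of
singular matrices show how.

\begin{ex}[The ternary quadric] \label{ex:Ternary}
The determinant of
\[
\begin{bmatrix} 0&z&-y\\ -z&0&x\\ y&-x&0\end{bmatrix}
+\eps\begin{bmatrix} c_{11}&c_{12}&c_{13}\\ 0&c_{22}&c_{23}\\ 0&0&c_{33}
\end{bmatrix}
\]
equals $\eps P_3+O(\eps^2)$, where
\[
P_3=c_{11}x^2+c_{12}xy+c_{13}xz+c_{22}y^2+c_{23}yz+c_{33}z^2 .
\]
Dividing one row by $\eps$ and letting $\eps\to0$, we see that this cubic in
nine variables has $\bdc(P_3)=3$. It has no representation of size $3$
\cite{HL,LMR}. \hfill$\clubsuit$
\end{ex}

\begin{que} \label{que:Main}
How large can $\dc(p)$ be for a polynomial with $\bdc(p)\le N$?
\end{que}

To our knowledge no polynomial upper bound is known. Such a bound would make
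the conjectures of Valiant and of Mulmuley--Sohoni equivalent; see \cite{BLMW}.
In the other direction, Landsberg, Manivel and Ressayre
\cite[Prop.~3.5.1]{LMR} extended Example~\ref{ex:Ternary} to every odd
$N\ge3$. Let $A$ be the generic alternating $N\times N$-matrix, let $q_i$ be
$(-1)^{i+1}$ times the Pfaffian of $A$ with row and column $i$ deleted, and set
\begin{equation} \label{eq:PN}
P_N:=\sum_{1\le i\le j\le N}c_{ij}\,q_iq_j ,
\end{equation}
where the $c_{ij}$ are new variables. This is a form of degree $N$ in $N^2$
variables. They prove, over $\CC$, that $\bdc(P_N)=N<\dc(P_N)$, and that the
orbit of $P_N$ is dense in a component of the boundary of the orbit of the
determinant. (They use a symmetric matrix $(c_{ij})$, which amounts to rescaling
some variables.) The best answer to Question~\ref{que:Main} that we know of is a
linear lower bound in a recent preprint of Sheshadri \cite{SheshadriGap}. Our
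main result is that passing to the limit can save a square.

\begin{thm} \label{thm:Main}
Over any field, and for every odd $N\ge3$,
\[
\bdc(P_N)=N \qquad\text{and}\qquad \dc(P_N)\ge \frac{(N+1)^2}{4}.
\]
\end{thm}

In particular, $\dc$ and $\bdc$ are not equal up to a constant factor, and any
general procedure that turns approximate representations into exact ones must
increase the size at least quadratically. We do not obtain a superpolynomial
gap, and $P_N$ does not have one, since $\dc(P_N)=O(N^3)$; see
Remark~\ref{re:Upper}.

The proof also shows that two other operations on determinants cost at least a
square: extracting a square root, and making the matrix symmetric. Let
$\Pf_{2m}$ be the Pfaffian of the generic alternating $2m\times2m$-matrix, so
that $\dc(\Pf_{2m}^2)=2m$.

\begin{thm} \label{thm:Other}
Over any field, and for all $m,N\ge2$:
\begin{enumerate}
\item[\rm(a)] $\dc(\Pf_{2m})\ge m^2$;
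\item[\rm(b)] every representation of the generic $N\times N$-determinant by a
symmetric matrix has size at least $N(N+1)/2$.
\end{enumerate}
\end{thm}

For comparison with (b), symmetric representations of size $O(N^3)$ exist in
characteristic different from two \cite{GKKP}.

Our last result returns to uniform representations. For bivariate polynomials
of degree $d$, the minimal size $N^*(2,d)$ is located in \cite{BDDHP} between
$d$ and $2d-1$. That paper leaves its value open, and asks whether rational
dependence on the coefficients allows smaller matrices.

\begin{thm} \label{thm:Bivariate}
Over any field, $N^*(2,d)=2d-1$ for all $d\ge1$. No smaller size is possible
even if the entries may be rational functions of the coefficients.
\end{thm}

Let us compare the method with earlier ones. A representation of size $s$
produces an affine subspace of codimension at most $s$ through each {\em zero}
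of $p$ on which $p$ vanishes. Such subspaces are used in \cite{ABV}, and Ju
\cite[Thm.~1.2]{Ju} shows that they persist in the limit and imply the Hessian
bound of \cite{MR}. They therefore cannot separate $\dc$ from $\bdc$. We show
that if $p$ is a form whose hypersurface is factorial, then there is such a
subspace through {\em every} point, on which $p$ is constant. This does not
extend to $\bdc$, because a factorial hypersurface can be a limit of
hypersurfaces that are not factorial. On the nonzero level sets of $P_N$ the
subspaces turn out to be spaces of nilpotent matrices, and these have large
codimension.

Several ingredients are known. The link between factoriality and the corank of a
representation is classical \cite{AS,Eisenbud}. Corank one was derived from a
small singular locus by von zur Gathen \cite{vzG}, and from uniformity in
\cite[Lemma~2.5]{BDDHP}. Expanding a representation of corank one at the origin
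is the starting point of \cite{CKV}. Dimension bounds for nilpotent spaces go
back to Gerstenhaber \cite{Gerstenhaber}.

In Section~\ref{sec:Problem} we fix the definitions and study the cokernel of a
representation. In Section~\ref{sec:Singular} we obtain limits of determinants
from spaces of singular matrices, and show that $P_N$ is factorial. In
Section~\ref{sec:First} we give a first lower bound, which is linear in the
degree and proves Theorem~\ref{thm:Bivariate}. In Section~\ref{sec:Second} we
give a second lower bound and prove Theorems~\ref{thm:Main}
and~\ref{thm:Other}(a). Symmetric matrices are treated in
Section~\ref{sec:Symmetric}, and Section~\ref{sec:Outlook} contains a summary
and open questions.

\section{Problem formulation and cokernels} \label{sec:Problem}

In this section we define the quantities to be bounded, and we show that a
representation of a factorial polynomial has corank at most one at every point.
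Write $R:=K[x_1,\ldots,x_n]$. A {\em form} is a nonzero homogeneous polynomial,
and $M^\#$ denotes the adjugate of a square matrix $M$.

\begin{de}
The number $\bdc(p)$ is the least $N$ such that $p$ lies in the Zariski closure
of the set of determinants of $N\times N$-matrices of affine-linear forms. Here
the forms are taken over the algebraic closure of $K$, and the closure is taken
in the space of polynomials of degree at most $N$.
\end{de}

Over $\CC$ this is the same as allowing coefficientwise limits. Extending the
field does not change $\bdc$ and cannot increase $\dc$. So in the proofs of
Theorems~\ref{thm:Main} and~\ref{thm:Other} we may take $K$ algebraically
closed.

\begin{de}
Let $p_{n,d}:=\sum_{|\alpha|\le d}c_\alpha x^\alpha$, with a variable
$c_\alpha$ for each monomial. A {\em rational representation} of $p_{n,d}$ is a
determinantal representation over the field $K(c)$ generated by the $c_\alpha$.
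It is {\em uniform} if its entries are polynomials of degree at most one in the
$c_\alpha$. Following \cite{BDDHP}, $N^*(n,d)$ is the least size of a uniform
representation.
\end{de}

\begin{de}
A nonconstant polynomial $p\in R$ is {\em factorial} if $R/(p)$ is a unique
factorisation domain. A representation $M$ of size $s$ is {\em regular} if
$M(0)$ has rank $s-1$.
\end{de}

The second term is that of \cite{LR}. The next two statements are standard in
the theory of matrix factorisations \cite{Eisenbud}; we include the short
proofs. Bars denote reduction modulo $p$.

\begin{lm} \label{lm:Coker}
Let $M$ be a representation of size $s$ of an irreducible polynomial $p$, and
regard $\bar M$ as an endomorphism of $\bar R^s$, where $\bar R:=R/(p)$.
\begin{enumerate}
\item[\rm(a)] We have $\coker\bar M\cong\im\bar M^\#=\ker\bar M$, and this
$\bar R$-module has rank one.
\item[\rm(b)] If $\ker\bar M$ is free, then $M(a)$ has rank $s-1$ for every
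$a\in K^n$ with $p(a)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
Recall that $MM^\#=M^\#M=pI$. If $y,z\in R^s$ satisfy $M^\#y=pz$, then
multiplying by $M$ and cancelling $p$ gives $y=Mz$. Hence
$\ker\bar M^\#=\im\bar M$. Interchanging $M$ and $M^\#$ gives
$\ker\bar M=\im\bar M^\#$. So $\bar M^\#$ induces an isomorphism from
$\coker\bar M$ to $\ker\bar M$. Over the discrete valuation ring $R_{(p)}$ the
determinant of $M$ has valuation one, so the Smith normal form of $M$ is
$\diag(1,\ldots,1,p)$. Therefore $\bar M$ has rank $s-1$ over the fraction field
of $\bar R$. This proves (a).

In (b) we have $\coker\bar M\cong\bar R$. Evaluation at $a$ is a homomorphism
$\bar R\to K$, and tensoring along it gives $\coker M(a)\cong K$.
\end{proof}

\begin{prop} \label{prop:Regular}
If $M$ is a representation of a factorial polynomial, then $\ker\bar M$ is free
of rank one. In particular, every representation of a factorial form is regular.
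\end{prop}

\begin{proof}
Take a nonzero vector in $\ker\bar M$ and divide it by a greatest common divisor
of its entries. The result $v$ lies in $\ker\bar M$. By
Lemma~\ref{lm:Coker}(a), every element of $\ker\bar M$ equals $(g/h)v$ for some
coprime $g,h\in\bar R$. Then $h$ divides all entries of $v$, so $h$ is a unit.
Thus $\ker\bar M=\bar Rv$. For the last statement, apply
Lemma~\ref{lm:Coker}(b) with $a=0$.
\end{proof}

\section{Spaces of singular matrices} \label{sec:Singular}

Let $M_0$ be an $N\times N$-matrix of linear forms with $\det M_0=0$, so that
$M_0$ parametrises a space of singular matrices. Let $M_1$ be any
$N\times N$-matrix of affine-linear forms. As in \cite{HL,LMR}, these data give
a limit of determinants.

\begin{lm} \label{lm:Limit}
The polynomial $P:=\tr(M_0^\#M_1)$ satisfies $\bdc(P)\le N$.
\end{lm}

\begin{proof}
The expression $\eps^{-1}\det(M_0+\eps M_1)$ is a polynomial in $\eps$ with
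constant term $P$. For each nonzero value of $\eps$ it has a representation of
size $N$, obtained by dividing one row by $\eps$.
\end{proof}

For the simplest singular spaces no limit is needed.

\begin{ex}[Compression spaces] \label{ex:Compression}
Suppose that
\[
M_0=\begin{bmatrix}F&G\\0&H\end{bmatrix},
\]
where the zero block has $k$ rows and $N+1-k$ columns, and let $L$ be the
corresponding block of $M_1$. A permutation that meets the lower left block in
$j$ positions meets the upper right block in $j-1$ positions. Only permutations
with $j=1$ contribute to $P$, so
\[
P=\det\begin{bmatrix}F&0\\L&H\end{bmatrix}.
\]
This is the shape of the representations in \cite[\S5]{BDDHP}.
\hfill$\clubsuit$
\end{ex}

The alternating matrices of odd size do not form a compression space. What
matters for us is that their rank drops only in codimension three.

\begin{lm} \label{lm:Factorial}
Let $K$ be algebraically closed, and let $g_1,\ldots,g_r\in R$ have a common
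zero set $Z\subseteq K^n$ of codimension at least three. Then
$p:=c_1g_1+\cdots+c_rg_r$ is factorial as a polynomial in $x$ and the new
variables $c_1,\ldots,c_r$.
\end{lm}

\begin{proof}
Let $X\subseteq K^n\times K^r$ be the scheme defined by $p$, and let $X^\circ$
be its part over $K^n\setminus Z$. Then $X^\circ$ is the kernel of a surjection
of trivial vector bundles on $K^n\setminus Z$. So it is a vector bundle, and in
particular smooth and irreducible. Its complement $Z\times K^r$ has codimension
at least two in the hypersurface $X$. Hence $X$ is irreducible and regular in
codimension at most one. Hypersurfaces are Cohen--Macaulay, so $X$ is normal by
Serre's criterion.

The divisor class group does not change when a closed subset of codimension at
least two is removed \cite[Prop.~II.6.5]{Hartshorne}, or on passing to the total
space of a vector bundle \cite[Thm.~3.3]{Fulton}. Thus $X$, $X^\circ$,
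$K^n\setminus Z$ and $K^n$ have the same class group, which is trivial. A
Noetherian normal domain with trivial class group has unique factorisation
\cite[Prop.~II.6.2]{Hartshorne}.
\end{proof}

Now let $N=2m-1\ge3$, and let $A$ and $q=(q_1,\ldots,q_N)^T$ be as in
\eqref{eq:PN}. We use two classical identities:
\begin{equation} \label{eq:Pf}
A^\#=qq^T, \qquad
\Pf\begin{bmatrix}A&c\\-c^T&0\end{bmatrix}=\sum_{i=1}^Nc_iq_i
\quad\text{for } c=(c_1,\ldots,c_N)^T .
\end{equation}
The second is the expansion of the Pfaffian along the last column. Taking for
$c$ a column of $A$ shows that $Aq=0$. As $A$ has rank $N-1$, its adjugate is a
multiple of $qq^T$, and the diagonal entries $q_i^2$ give the first identity.

\begin{prop} \label{prop:PN}
Let $K$ be algebraically closed. Then $P_N$ and $\Pf_{2m}$ are factorial, and
$\bdc(P_N)=N$.
\end{prop}

\begin{proof}
By the first identity in \eqref{eq:Pf}, the $q_i$ vanish simultaneously exactly
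at the alternating matrices of rank less than $N-1$, that is, of corank at least
three. An alternating form of odd corank $k$ is determined by its kernel and a
nondegenerate form on the quotient. These forms therefore make up a set of
dimension $k(N-k)+\binom{N-k}{2}=\binom N2-\binom k2$. So the common zero set
of the $q_i$ has codimension three, and it is also the common zero set of the
products $q_iq_j$. Apply Lemma~\ref{lm:Factorial} to \eqref{eq:PN} and to the
second identity in \eqref{eq:Pf}.

If $C$ is the upper triangular matrix with entries $c_{ij}$, then
$\tr(A^\#C)=q^TCq=P_N$. Hence $\bdc(P_N)\le N$ by Lemma~\ref{lm:Limit}.
Equality holds because $\deg P_N=N$.
\end{proof}

\section{A first lower bound} \label{sec:First}

Our first use of factoriality compares the degrees of the two kernel vectors of
a representation with the degree of its adjugate. The {\em top form} of a
nonzero polynomial is its homogeneous component of highest degree.

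\begin{prop} \label{prop:First}
Let $p$ be a factorial polynomial of degree $d$ whose top form is irreducible.
Then $\dc(p)\ge2d-1$.
\end{prop}

\begin{proof}
Let $M$ be a representation of size $s$. By Proposition~\ref{prop:Regular} and
Lemma~\ref{lm:Coker}(a) we have $\im\bar M^\#=\ker\bar M=\bar Rv$ for some
$v\ne0$. Hence $\bar M^\#=vw^T$ for some nonzero $w\in\bar R^s$, and
$\bar M^\#\bar M=0$ gives $w^T\bar M=0$.

Call a nonzero $g\in R$ {\em reduced} if its top form is not divisible by the
top form of $p$. The degree of $g$ can be lowered by subtracting a multiple of
$p$ if and only if $g$ is not reduced. So the reduced polynomials are the
representatives of least degree of the nonzero classes in $\bar R$. Since the top
form of $p$ is irreducible, a product of reduced polynomials is reduced.

Lift the entries of $v$ and $w$ to polynomials that are zero or reduced, keeping
the same names. Suppose that all entries of $v$ have degree less than $d-1$.
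Then the entries of $Mv$ are multiples of $p$ of degree less than $d$, so
$Mv=0$. This contradicts $\det M\ne0$. Hence $\deg v_i\ge d-1$ for some $i$, and
in the same way $\deg w_j\ge d-1$ for some $j$. The reduced polynomial $v_iw_j$
is congruent to the $(i,j)$-entry of $M^\#$, which has degree at most $s-1$.
Therefore $2d-2\le s-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bivariate}]
A uniform representation of $p:=p_{2,d}$ of size $2d-1$ is constructed in
\cite[Example~5.3]{BDDHP}. For the lower bound we apply
Proposition~\ref{prop:First} over the field $K(c)$.

The equation $p=0$ expresses $c_{00}$ in terms of the other variables, so
$K[c,x_1,x_2]/(p)$ is a polynomial ring. No nonzero element of $K[c]$ is a
multiple of $p$, and inverting all these elements gives $K(c)[x_1,x_2]/(p)$.
This ring is thus a localisation of a polynomial ring, and $p$ is factorial over
$K(c)$. The top form $\sum_{i+j=d}c_{ij}x_1^ix_2^j$ is linear in the $c_{ij}$,
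and its coefficients include the coprime monomials $x_1^d$ and $x_2^d$. So it is
irreducible in $K[c,x_1,x_2]$, and by Gauss's lemma in $K(c)[x_1,x_2]$. Hence
every rational representation has size at least $2d-1$.
\end{proof}

\begin{re}
Over an infinite field, an algorithm that performs a bounded number of arithmetic
operations and equality tests on the coefficients follows the same branch for all
general inputs. On that branch it outputs a rational representation, which has
size at least $2d-1$. So a construction of size $d\ge2$, such as the one in
\cite{Plestenjak}, cannot avoid further operations like the computation of roots.
\end{re}

Proposition~\ref{prop:First} also gives $\dc(P_N)\ge2N-1$. For a superlinear
bound we have to use the large number of variables of $P_N$.

\section{A second lower bound} \label{sec:Second}

A representation describes the zero set of a polynomial, and in general it says
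little about the other level sets. For a regular representation of a form the
situation is different. Near the origin the determinant is a unit times a Schur
complement, and homogeneity lets us discard the unit.

\begin{prop} \label{prop:Level}
Suppose that the form $p$ has a regular representation of size $s$. Then for
every $a\in K^n$ there is a linear subspace $U\subseteq K^n$ of codimension at
most $s$ such that
\[
p(a+u)=p(a)\quad\text{for all }u\in U .
\]
\end{prop}

\begin{proof}
Let $d:=\deg p$. Multiplying the representation $M$ by invertible constant
matrices changes $p$ by a nonzero scalar only, so we may assume that
$M(0)=\diag(0,1,\ldots,1)$. Write
\[
M(x)=M(0)+M'(x)=\begin{bmatrix}*&*\\h(x)&D(x)\end{bmatrix},
\]
where $M'$ is linear in $x$ and $D$ has size $s-1$. Let $\cO:=K[[t]]$. For each
$b\in\cO^n$ the matrix $D(tb)$ is congruent to the identity modulo $t$, and
hence invertible over $\cO$. The vector
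\[
y:=\begin{bmatrix}1\\-D(ta)^{-1}h(ta)\end{bmatrix}\in\cO^s
\]
satisfies $M(ta)\,y=\gamma e_1$ for some $\gamma\in\cO$. Define
\[
\widetilde U:=\{u\in\cO^n\mid M'(u)\,y=0\}.
\]
For $u\in\widetilde U$ and $b:=a+u$ we have
\[
M(tb)\,y=M(ta)\,y+t\,M'(u)\,y=\gamma e_1 .
\]
Multiply by $M(tb)^\#$ and compare first coordinates. Since $y_1=1$, this gives
$\det M(tb)=\gamma\det D(tb)$. The left-hand side is $p(tb)=t^dp(b)$. Thus
\[
\frac{p(a+u)}{\det D(ta+tu)}=\frac{\gamma}{t^d}
\]
is independent of $u\in\widetilde U$. The denominator on the left is $1$ modulo
$t$. Comparing with $u=0$ and setting $t=0$, we obtain $p(a+u(0))=p(a)$ for all
$u\in\widetilde U$.

Let $U:=\{u(0)\mid u\in\widetilde U\}$. The map $u\mapsto M'(u)y$ is
$\cO$-linear, so $\cO^n/\widetilde U$ embeds in $\cO^s$ and is free of rank at
most $s$. Reducing modulo $t$ shows that $\dim K^n/U\le s$.
\end{proof}

\begin{re}
For infinite $K$, the Hessian of $p$ at $a$ vanishes on $U\times U$, and so has
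rank at most $2s$. Hence for a factorial form the Hessian bound of \cite{MR} may
be applied at any point, also off the hypersurface. Without regularity this is
false. The generic $N\times N$-determinant has a representation of size $N$, and
over $\CC$ its Hessian at the identity has rank $N^2$ for $N\ge2$.
\end{re}

Next we bound the affine subspaces in a nonzero level set of the Pfaffian. Index
the rows and columns of a $2m\times2m$-matrix by $1,-1,2,-2,\ldots,m,-m$, in this
order. Let $E_{kl}$ be the alternating matrix with $1$ in position $(k,l)$, $-1$
in position $(l,k)$, and zeros elsewhere. Set $J:=\sum_{i=1}^mE_{i,-i}$, so that
$\Pf(J)=1$.

The following lemma is an analogue of Gerstenhaber's theorem, since its hypothesis
makes all matrices in $J^{-1}U$ nilpotent; for structured versions of that
theorem see \cite{dSP}. We prove it by degenerating with a torus, in the manner
of \cite{DKK}.

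\begin{lm} \label{lm:Pfaffian}
Let $K$ be infinite, and let $U$ be a linear space of alternating
$2m\times2m$-matrices with $\Pf(J+Z)=1$ for all $Z\in U$. Then $U$ has
codimension at least $m^2$ in the space of alternating matrices.
\end{lm}

\begin{proof}
Set $\omega_{\pm i}:=\pm3^i$, and let $g(t)$ be the diagonal matrix with entries
$t^{\omega_k}$. Then $\det g(t)=1$ and $g(t)Jg(t)=J$. Moreover
$g(t)E_{kl}\,g(t)=t^{\omega_k+\omega_l}E_{kl}$, and we call $\omega_k+\omega_l$
the {\em weight} of $E_{kl}$. The space of weight zero is spanned by the
$E_{i,-i}$. The other weights $\pm3^i\pm3^j$ with $i<j$ are distinct. There are
$2m(m-1)$ of them, and each has a one-dimensional weight space.

Filter $U$ by the lowest weight that occurs in a matrix, and choose a basis
$Z_1,\ldots,Z_r$ adapted to this filtration. Then the components
$Z_1^0,\ldots,Z_r^0$ of lowest weight are linearly independent. Denote their
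weights by $\nu_1,\ldots,\nu_r$ and their span by $U_0$. For
$\lambda\in K^r$ and $t\ne0$ we have
\[
\Pf\Big(J+\sum_j\lambda_jt^{-\nu_j}g(t)Z_j\,g(t)\Big)
=\det g(t)\cdot\Pf\Big(J+\sum_j\lambda_jt^{-\nu_j}Z_j\Big)=1 .
\]
The matrix on the left is polynomial in $t$, with value
$J+\sum_j\lambda_jZ_j^0$ at $t=0$. Hence $\Pf(J+Z)=1$ for all $Z\in U_0$. The
space $U_0$ has the same dimension as $U$, and it is the direct sum of its
intersections with the weight spaces.

If $Z=\sum_iz_iE_{i,-i}$ lies in $U_0$, then $\prod_i(1+\lambda z_i)=1$ for all
$\lambda\in K$, so $Z=0$. If $l\ne\pm k$, then
\[
\Pf(J+\lambda E_{kl}+\mu E_{-k,-l})=1\pm\lambda\mu ,
\]
so $U_0$ contains at most one of any two weight spaces with opposite nonzero
weights. Therefore $\dim U\le m(m-1)$, and the codimension of $U$ is at least
$m(2m-1)-m(m-1)=m^2$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
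We may assume that $K$ is algebraically closed. Write $N=2m-1$. By
Proposition~\ref{prop:PN} we have $\bdc(P_N)=N$, and $P_N$ is factorial. Let $M$
be a representation of $P_N$ of size $s$. It is regular by
Proposition~\ref{prop:Regular}.

Set $c_{ij}=0$ for all $j<N$. This does not change $M(0)$, so the resulting
representation is still regular. The remaining variables are the entries above
the diagonal of the alternating $2m\times2m$-matrix
\[
B:=\begin{bmatrix}A&c\\-c^T&0\end{bmatrix},
\qquad c:=(c_{1N},\ldots,c_{NN})^T .
\]
By \eqref{eq:PN} and \eqref{eq:Pf}, the form now represented is
\[
\sum_{i=1}^Nc_{iN}\,q_iq_N=q_N\cdot\Pf(B).
\]
Here $q_N$ is the Pfaffian of the upper left $(2m-2)\times(2m-2)$-block of $B$,
so both factors equal $1$ at $B=J$. Proposition~\ref{prop:Level} with $a=J$
yields a subspace $U$ of codimension at most $s$ such that $q_N\cdot\Pf(B)=1$ on
$J+U$. A product of two polynomials on an affine space is a nonzero constant
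only if both are constant. Hence $\Pf(J+Z)=1$ for all $Z\in U$, and
Lemma~\ref{lm:Pfaffian} gives $s\ge m^2=(N+1)^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Other}(a)]
Again let $K$ be algebraically closed. Every representation of $\Pf_{2m}$ is
regular, by Propositions~\ref{prop:PN} and~\ref{prop:Regular}. Apply
Proposition~\ref{prop:Level} with $a=J$, followed by Lemma~\ref{lm:Pfaffian}.
\end{proof}

\begin{ex}
For $m=2$ the bound is attained:
\[
a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}
=\det\begin{bmatrix}
0&-a_{12}&a_{13}&-a_{14}\\
a_{34}&1&0&0\\
a_{24}&0&1&0\\
a_{23}&0&0&1
\end{bmatrix}.
\]
Note that the matrix has corank one at the origin, as
Proposition~\ref{prop:Regular} requires. \hfill$\clubsuit$
\end{ex}

\begin{re} \label{re:Upper}
The $N\times N$-determinant is the sum of the weights of the source-to-sink
paths in an acyclic graph with $O(N^3)$ vertices and affine-linear edge labels
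\cite{MV}. Substitute $M_0+\eps M_1$ for the matrix. Two copies of this graph,
joined by edges that carry the coefficients of $\eps$, then compute
$\tr(M_0^\#M_1)$. Valiant's construction \cite{Valiant} converts this graph into
a determinant of size $O(N^3)$. So all limits from Lemma~\ref{lm:Limit},
including $P_N$, have $\dc=O(N^3)$.
\end{re}

\section{Symmetric matrices} \label{sec:Symmetric}

The generic determinant is not factorial. For symmetric representations,
however, it is enough that the class group has no element of order two. We use
two known facts, for $N\ge2$ and $K$ algebraically closed. First, if $X$ is the
generic $N\times N$-matrix, then $K[X]/(\det X)$ is a normal domain with class
group $\ZZ$ \cite[Thm.~6.3 and Cor.~8.4]{BV}. Second, a linear space of nilpotent
$N\times N$-matrices has dimension at most $N(N-1)/2$ \cite{Gerstenhaber}.

\begin{proof}[Proof of Theorem~\ref{thm:Other}(b)]
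Let $K$ be algebraically closed, let $M$ be a symmetric representation of
$p:=\det X$ of size $s$, and set $\mathcal C:=\coker\bar M$. By
Lemma~\ref{lm:Coker}(a), the module $\mathcal C$ has rank one and is isomorphic
to $\ker\bar M$. Moreover,
\[
\Hom(\mathcal C,\bar R)\cong\ker\bar M^T=\ker\bar M\cong\mathcal C .
\]
Dual modules over a Noetherian domain are reflexive. So $\mathcal C$ defines an
element of the class group of $\bar R$, and this element equals its own inverse.
As the group is $\ZZ$, the module $\mathcal C$ is free. By
Lemma~\ref{lm:Coker}(b), the representation $M$ is regular.

Proposition~\ref{prop:Level} with $a=I$ now gives a subspace
$U\subseteq K^{N\times N}$ of codimension at most $s$ with $\det(I+Z)=1$ for all
$Z\in U$. Applying this to all multiples of $Z$ shows that $Z$ is nilpotent.
Hence $s\ge N^2-N(N-1)/2=N(N+1)/2$.
\end{proof}

\begin{re}
The last paragraph of the proof uses only regularity. So the regular
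determinantal complexity of the $N\times N$-determinant, in the sense of
\cite{LR}, is also at least $N(N+1)/2$.
\end{re}

\section{Outlook} \label{sec:Outlook}

On a factorial hypersurface, every determinantal representation has a free
cokernel. We have turned this into two lower bounds that apply to exact
representations and fail for approximate ones. The results, valid over every
field, are as follows.
\begin{itemize}
\item For every $N$ there is a form $p$ with $\bdc(p)\le N$ and
$\dc(p)\ge N^2/4$. For $N\ge3$ take $P_N$ or $P_{N-1}$ in
Theorem~\ref{thm:Main}; the cases $N\le2$ are trivial.
\item The Pfaffian has $\dc(\Pf_{2m})\ge m^2$, while its square has a
representation of size $2m$.
\item A symmetric representation of the $N\times N$-determinant has size at
least $N(N+1)/2$.
\item $N^*(2,d)=2d-1$, and rational dependence on the coefficients gives no
improvement.
\end{itemize}

Several questions remain. First, is $\dc$ bounded by a polynomial in $\bdc$?
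Proposition~\ref{prop:Level} cannot refute this. The bound it gives is at most
the number of variables, and a form with $\bdc(p)\le N$ depends on at most $N^2$
variables after a linear change of coordinates. By Remark~\ref{re:Upper}, a
superpolynomial gap would also require limits other than those of
Lemma~\ref{lm:Limit}.

Second, what is the order of growth of $\dc(P_N)$? It lies between $N^2$ and
$N^3$. The same range is open for symmetric representations of the determinant
in characteristic different from two.

Third, what is $\bdc(\Pf_{2m})$? The proof of Theorem~\ref{thm:Other}(a) does not
exclude linear growth.

Fourth, our examples use about $N^2$ variables. Can the ratio $\dc(p)/\bdc(p)$
be unbounded when the number of variables is fixed and the degree grows, which
is the regime of \cite{BDDHP}?

Finally, for $n\ge3$, is the least size of a rational representation of
$p_{n,d}$ still equal to $N^*(n,d)$?

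\begin{thebibliography}{99}

\bibitem{ABV} {\sc J.~Alper, T.~Bogart, and M.~Velasco},
A lower bound for the determinantal complexity of a hypersurface,
Found.~Comput.~Math.~17 (2017), 829--836.

\bibitem{AS} {\sc A.~Andreotti and P.~Salmon},
Anelli con unica decomponibilit\`a in fattori primi ed un problema di
intersezioni complete, Monatsh.~Math.~61 (1957), 97--142.

\bibitem{Beauville} {\sc A.~Beauville},
Determinantal hypersurfaces, Michigan Math.~J.~48 (2000), 39--64.

\bibitem{BDDHP} {\sc A.~Boralevi, J.~van Doornmalen, J.~Draisma,
M.~E.~Hochstenbach, and B.~Plestenjak},
Uniform determinantal representations,
SIAM J.~Appl.~Algebra Geom.~1 (2017), 415--441. Numbering refers to
\verb+arXiv:1607.04873+ (July 2016).

\bibitem{BV} {\sc W.~Bruns and U.~Vetter},
{\em Determinantal Rings}, Lecture Notes in Math.~1327, Springer, Berlin (1988).

\bibitem{BLMW} {\sc P.~B\"urgisser, J.~M.~Landsberg, L.~Manivel, and J.~Weyman},
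An overview of mathematical issues arising in the geometric complexity theory
approach to $\mathrm{VP}\ne\mathrm{VNP}$,
SIAM J.~Comput.~40 (2011), 1179--1209.

\bibitem{CKV} {\sc A.~Chatterjee, M.~Kumar, and B.~L.~Volk},
Determinants vs.~algebraic branching programs,
in Proc.~15th Innovations in Theoretical Computer Science Conference (2024).

\bibitem{Dixon} {\sc A.~C.~Dixon},
Note on the reduction of a ternary quantic to a symmetrical determinant,
Proc.~Cambridge Philos.~Soc.~11 (1902), 350--351.

\bibitem{DKK} {\sc J.~Draisma, H.~Kraft, and J.~Kuttler},
Nilpotent subspaces of maximal dimension in semi-simple Lie algebras,
Compos.~Math.~142 (2006), 464--476.

\bibitem{Eisenbud} {\sc D.~Eisenbud},
Homological algebra on a complete intersection, with an application to group
representations, Trans.~Amer.~Math.~Soc.~260 (1980), 35--64.

\bibitem{Fulton} {\sc W.~Fulton},
{\em Intersection Theory}, 2nd ed., Springer, Berlin (1998).

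\bibitem{vzG} {\sc J.~von zur Gathen},
Permanent and determinant, Linear Algebra Appl.~96 (1987), 87--100.

\bibitem{Gerstenhaber} {\sc M.~Gerstenhaber},
On nilalgebras and linear varieties of nilpotent matrices, I,
Amer.~J.~Math.~80 (1958), 614--622.

\bibitem{GKKP} {\sc B.~Grenet, E.~L.~Kaltofen, P.~Koiran, and N.~Portier},
Symmetric determinantal representation of formulas and weakly skew circuits,
Contemp.~Math.~556 (2011), 61--96.

\bibitem{Hartshorne} {\sc R.~Hartshorne},
{\em Algebraic Geometry}, Springer, New York (1977).

\bibitem{HL} {\sc J.~H\"uttenhain and P.~Lairez},
The boundary of the orbit of the 3 by 3 determinant polynomial,
\verb+arXiv:1512.02437+ (2015).

\bibitem{Ju} {\sc J.-H.~Ju},
Lower bounds for determinantal complexity via affine linear subspaces and
Hessian rank loci, \verb+arXiv:2612.16495+ (2026).

\bibitem{KV} {\sc M.~Kumar and B.~L.~Volk},
A quadratic lower bound on determinantal complexity,
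\verb+arXiv:2609.34462+ (2026).

\bibitem{LMR} {\sc J.~M.~Landsberg, L.~Manivel, and N.~Ressayre},
Hypersurfaces with degenerate duals and the geometric complexity theory program,
Comment.~Math.~Helv.~88 (2013), 469--484.

\bibitem{LR} {\sc J.~M.~Landsberg and N.~Ressayre},
Permanent v.~determinant: an exponential lower bound assuming symmetry and a
potential path towards Valiant's conjecture, \verb+arXiv:1508.05788+ (2015).

\bibitem{MV} {\sc M.~Mahajan and V.~Vinay},
Determinant: combinatorics, algorithms, and complexity,
Chicago J.~Theoret.~Comput.~Sci.~(1997), Article~5.

\bibitem{MR} {\sc T.~Mignon and N.~Ressayre},
A quadratic bound for the determinant and permanent problem,
Int.~Math.~Res.~Not.~2004(79), 4241--4253.

\bibitem{MS} {\sc K.~D.~Mulmuley and M.~Sohoni},
Geometric complexity theory I: An approach to the P vs.~NP and related problems,
SIAM J.~Comput.~31 (2001), 496--526.

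\bibitem{OpenAI} {\sc OpenAI},
A cubic lower bound for border determinantal complexity of the permanent,
preprint, \url{github.com/openai/math} (September 2026).

\bibitem{Plestenjak} {\sc B.~Plestenjak},
Minimal determinantal representations of bivariate polynomials,
Linear Algebra Appl.~532 (2017), 550--569.

\bibitem{PH} {\sc B.~Plestenjak and M.~E.~Hochstenbach},
Roots of bivariate polynomial systems via determinantal representations,
SIAM J.~Sci.~Comput.~38 (2016), A765--A788.

\bibitem{dSP} {\sc C.~de Seguins Pazzis},
The structured Gerstenhaber problem (I),
Linear Algebra Appl.~567 (2019), 263--298.

\bibitem{SheshadriPower} {\sc K.~Sheshadri},
A fully Lean-verified quadratic lower bound on the border determinantal
complexity of $x_1^n+\cdots+x_n^n$ over $\CC$, including the symmetric and exact
models, \verb+arXiv:2606.13628+ (2026).

\bibitem{SheshadriGap} {\sc K.~Sheshadri},
Determinant boundaries and gaps in determinantal complexity,
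\verb+arXiv:2611.03554+ (2026).

\bibitem{Valiant} {\sc L.~G.~Valiant},
Completeness classes in algebra,
in Proc.~11th ACM Symposium on Theory of Computing (1979), 249--261.

\end{thebibliography}
\end{document}
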